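\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Kontsevich-Zagier conjecture with arbitrary sections]{Kontsevich-Zagier conjecture for Hensel-minimal fields with arbitrary sections, in all residue characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{fact}{Fact}[subsection]
\newtheorem{thm}[fact]{Theorem}
\newtheorem{lem}[fact]{Lemma}
\newtheorem{prop}[fact]{Proposition}
\newtheorem{cor}[fact]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{dfn}[fact]{Definition}
\newtheorem{rmk}[fact]{Remark}
\newtheorem{example}[fact]{Example}
\newtheorem{question}[fact]{Question}
\numberwithin{equation}{section}

\newcommand\RV{\mathrm{RV}}
\newcommand\VF{\mathrm{VF}}
\newcommand\ACVF{\mathrm{ACVF}}
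\newcommand\Kp{\mathrm K_+}
\newcommand\Isp{I_{\mathrm{sp}}}
\newcommand\cL{\mathcal L}
\newcommand\cT{\mathcal T}
\newcommand\cO{\mathcal O}
\newcommand\fm{\mathfrak m}
\newcommand\fL{\mathfrak L}
\newcommand\bB{\mathbb B}
\newcommand\bR{\mathbf R}
\newcommand\bS{\mathbf S}
\newcommand\bV{\mathbf V}
\DeclareMathOperator\rv{rv}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\rad{rad}
\DeclareMathOperator\Jac{Jac}
\DeclareMathOperator\acl{acl}
\DeclareMathOperator\dcl{dcl}
\DeclareMathOperator\rk{rk}

\begin{document}

\maketitle

\begin{center}
\begin{minipage}{14cm}
We prove that Hrushovski-Kazhdan motivic integration with a section is an isomorphism, with and without volume forms, for every 1-h-minimal theory of characteristic zero, every residue characteristic and every section, provided one works with the sets and maps built from the section by composition. For the usual sections of some subanalytic fields, of power-bounded $T$-convex fields, and of complete discretely valued fields of mixed characteristic with perfect residue field, these are all the first-order definable sets and maps, and the leading term sorts gain no structure. This extends a theorem of Pig\'e on pure henselian fields of residue characteristic zero. In the last part we prove a Kontsevich-Zagier statement which involves no choice of section: two definable sets with volume forms have the same integral if and only if a single expression gives a measure-preserving bijection between them for all sections at once.
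\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

The integral of Hrushovski and Kazhdan \cite{HK} describes the Grothendieck semiring of an algebraically closed valued field of residue characteristic zero in terms of its leading term sort $\RV$. Its injectivity says that two sets with the same integral are related by a definable bijection. Cluckers and Halupczok \cite{CH}, who treat $\mathbb Q_p$, read such statements as non-archimedean forms of the Kontsevich-Zagier conjecture on periods.

Stout and Vermeulen \cite{SV} constructed the integral for all 1-h-minimal theories \cite{CHR} of residue characteristic zero. They proved it bijective for effective theories, a class which excludes angular components. Yin \cite{Yin} had shown how to add a section of $\rv$ to an algebraically closed field, and Pig\'e \cite{Pige} showed that a section restores bijectivity for henselian fields in the Denef-Pas language.

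Pig\'e's general theorem has several hypotheses: existence of $\RV$-partitions, refinedness, lifting of bijections and, for volume forms, thinness. He verifies them for pure valued fields with extra structure on $\RV$ and a section compatible with the field operations. The residue characteristic is zero throughout. In mixed characteristic there are the integral of Cluckers and Loeser for finitely ramified fields \cite{CL2} and the theorem of \cite{CH}. Stout and Vermeulen observe that in general it is not clear even how to state an isomorphism theorem there, because the inverse of Frobenius does not lift \cite[\S1.2]{SV}.

\subsection{Hrushovski-Kazhdan motivic integration with an arbitrary section}
Let $\cT$ be a 1-h-minimal $\cL$-theory of valued fields of characteristic zero, of any residue characteristic. The role of $\RV$ is played by the \emph{auxiliary sorts} $\RV_N=\VF^\times/(1+N\fm)\cup\{0\}$, $N\geq1$. We use the coarse categories $\RV[*,\cdot]$ and $\mu_\Gamma\RV[*,\cdot]$ on these sorts, and a congruence $\Isp$ which expresses that a ball is the union of its leading term classes (Definition \ref{def_Isp}). In residue characteristic zero these are the objects used in \cite{Pige}.

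Let $\Sigma$ be any family of maps from auxiliary sorts to $\VF$ containing a section of each $\rv_N$. A map is \emph{constructible} if it is obtained by composing $\cL$-definable maps and members of $\Sigma$. Constructible sets, and bijections which are constructible in both directions, form a category $\VF_\Sigma$. Its variant with $\Gamma$-valued volume forms is $\mu_\Gamma\VF_\Sigma[*]$.

\begin{thmintro}\label{thmA}
Let $\cT$ and $\Sigma$ be arbitrary, and include in $\cL$ the structure that $\Sigma$ induces on the auxiliary sorts. There are isomorphisms of semirings
\[\int:\Kp\VF_\Sigma\to\Kp\RV[*,\cdot]/\Isp\,,\qquad\int:\Kp\mu_\Gamma\VF_\Sigma[*]\to\Kp\mu_\Gamma\RV[*,\cdot]/\Isp\,,\]
inverse to the lifting map $\fL$.
\end{thmintro}

The sections need not be multiplicative, additive or tame in any sense. For the usual ones, the theorem takes a first-order form with an unchanged target.

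\begin{thmintro}\label{thmB}
Consider one of the following fields with a section $s$ of $\rv$, where $\cL$ may contain any further structure on the auxiliary sorts:
\begin{enumerate}
\item a henselian field of residue characteristic zero, with $s$ multiplicative and additive on the residue field;
\item $k((t))$ with its subanalytic structure, where $k$ has characteristic zero and is algebraically closed, real closed or pseudofinite, and $s(\rv(ct^n))=ct^n$;
\item a $T$-convex valued field with $T$ power-bounded, where $s$ is multiplicative, commutes with the power functions and is an elementary embedding on the residue field;
\item a complete discretely valued field of mixed characteristic with perfect residue field, with a uniformiser $\pi$ and angular components, where $s(\rv(\tau(u)\pi^n))=\tau(u)\pi^n$ and $\tau$ is the Teichm\"uller map.
\end{enumerate}
Then the isomorphisms of Theorem \ref{thmA} hold for the categories of \emph{all} $\cL\cup\{s\}$-definable sets and bijections, and $s$ adds no structure to the auxiliary sorts.
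\end{thmintro}

Case (1) contains the main theorem of \cite{Pige} (Theorem A there) and its version with $\Gamma$-valued forms. To our knowledge the other three cases are new. In case (4), $\Isp$ is generated by two explicit relations (Remark \ref{rmk_witt}).

\subsection{A variant of Kontsevich-Zagier conjecture with no choice of section}
One usually wants to keep the categories on $\RV$ fixed, and a general section enlarges them. In $\ACVF(0,p)$ every section does (Example \ref{ex_p}). The remedy is to use all sections at once. Call two $\cL$-definable sets \emph{universally isomorphic} if there are expressions in $\cL$-definable maps and symbols $s_N$ which give mutually inverse isomorphisms between them, whichever sections of the $\rv_N$ are substituted for the $s_N$.

\begin{thmintro}\label{thmC}
Let $\cT$ be any 1-h-minimal theory of characteristic zero, and compute all integrals in the original language $\cL$.
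\begin{enumerate}
\item Two definable subsets of $\VF^n$, $n\geq1$, with volume forms have the same integral in $\Kp\mu_\Gamma\RV[*,\cdot]/\Isp$ if and only if they are universally isomorphic.
\item Without volume forms, the Grothendieck ring of definable sets up to universal isomorphism is the ring associated to $\Kp\RV[*,\cdot]/\Isp$.
\end{enumerate}
\end{thmintro}

\subsection{Structure of the article}
Section \ref{sec_int} constructs the coarse integral without sections, in all residue characteristics. Stout and Vermeulen expected such a morphism to exist in mixed characteristic. We follow the plan of \cite{HK,CL1,SV}: one variable, then Fubini, then maps changing one coordinate.

Section \ref{sec_sections} proves Theorem \ref{thmA}. Cutting a set into pieces definable without the section is Yin's idea, and induction on nested occurrences of the section appears in \cite{Yin,Pige}. What we add is that such an \emph{iterated} partition makes the theorem a formal consequence of Section \ref{sec_int}, so that refinedness is not needed.

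Section \ref{sec_examples} proves Theorem \ref{thmB}. Related quantifier elimination results are due to Bhardwaj and van den Dries \cite{BD}, Kaplan and Kesting \cite{KK}, and van den Dries \cite{vdD99}; we do not use them. Section \ref{sec_KZ} proves Theorem \ref{thmC} and shows by examples that the form of our statements is needed. We do not discuss $\RV$-valued volume forms, the partial sections of \cite{Pige}, or his comparison with Cluckers-Loeser integration.

\section{Motivic integration in all residue characteristics}\label{sec_int}

\subsection{Definitions and framework}
The theory $\cT$ is 1-h-minimal in the sense of \cite{CHRV} and need not be complete. We write $k$ for the residue field, $|\cdot|:\VF^\times\to\Gamma$ for the valuation, and $\RV=\RV_1$. The letters $\bR,\bR'$ denote finite products of auxiliary sorts, with the discrete topology. Their subsets are \emph{auxiliary sets}.

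Definable means definable without parameters, unless parameters are named. Parameter sets $A$ lie in $\VF$ and the auxiliary sorts, and $\acl$ is taken in $\VF$. Pointwise assertions are meant in all models. By compactness, a construction made over each point of a definable set can be made uniformly after a finite definable partition. We use this without comment.

We need the following results of \cite[\S2 and \S3.1]{CHRV}; see also \cite{Ver} for (2). In residue characteristic zero one can take $N=1$.

\begin{fact}\label{fact}
\begin{enumerate}
\item For every $A$-definable $W\subset\VF\times\bR$ there are a finite nonempty $A$-definable $C\subset\VF$ and $N\geq1$ such that $W_x$ depends only on $(\rv_N(x-c))_{c\in C}$. We say that $C$ \emph{prepares} $W$.
\item For every $A$-definable $f:\VF\to\VF$ there are $C$ and $N$ as above such that, on each open ball $B$ on which $(\rv_N(x-c))_{c\in C}$ is constant, $f$ has the \emph{Jacobian property}: $f$ is $\mathcal C^1$, $\rv(f')$ is constant, $|f(x)-f(y)|=|f'|\,|x-y|$, and $f(B)$ is a point or an open ball.
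\item The operator $\acl$ has the exchange property and is unaffected by auxiliary parameters. For the resulting dimension, a definable subset of $\VF^n$ has dimension $n$ if and only if it has nonempty interior. Its boundary has dimension $<n$, and a definable map on $\VF^n$ is $\mathcal C^1$ outside a set of dimension $<n$.
\item Adding constants, or any structure on the auxiliary sorts, preserves 1-h-minimality.
\end{enumerate}
\end{fact}

We treat the cases with and without volume forms together.

\begin{dfn}
An \emph{$A$-disc} is an $A$-definable point of $\VF$, of radius $0$, or an $A$-definable open ball whose radius is $|\theta|$ for some $A$-definable $\theta\in\RV^\times$. Let $\bB$ be a formal variable.
\begin{enumerate}
\item Without volume forms, the \emph{weights} are the powers $\bB^j$, $j\geq0$. A point has volume $1$ and an open ball has volume $\bB$.
\item With volume forms, the weights are $0$ and the products $\gamma\bB^j$ with $\gamma\in\Gamma$. A point has volume $0$ and an open ball of radius $\rho$ has volume $\rho\bB$.
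\end{enumerate}
A \emph{weighted set} is a definable set with a definable map $\ell$ to the weights; points of weight $0$ are discarded. A weighted auxiliary set is written $\sum_{r\in R}\ell(r)$. The $A$-definable ones, up to $A$-definable bijections preserving weights, form a semiring $\bS_A$.
\end{dfn}

The semiring $\bS=\bS_\emptyset$ is what we denote by $\Kp\RV[*,\cdot]$, respectively $\Kp\mu_\Gamma\RV[*,\cdot]$. In the notation of \cite{Pige}, $\bB=[1]_1$, and an object $(R,\omega)$ of degree $n$ has weight $\omega(\xi)|\xi_1\cdots\xi_n|\bB^n$.

\begin{dfn}\label{def_Isp}
The congruence $\Isp$ on $\bS_A$ is generated by the relations
\begin{equation}\label{eq_rel}
\sum_{r\in R}\ell(r)\vol(B_r)\ \sim\ \sum_{r\in R}\ \sum_{\xi\in\rv_N(B_r)}\ell(r)\vol(\rv_N^{-1}(\xi))\,,
\end{equation}
where $N\geq1$, $(R,\ell)$ is an $A$-definable weighted auxiliary set, and $(B_r)$ is an $A$-definable family of open balls, each of which is an $Ar$-disc and a union of fibres of $\rv_N$. We set $\bV_A=\bS_A/\Isp$ and $\bV=\bV_\emptyset$.
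\end{dfn}

Since $B_r$ is determined by $\rv_N(B_r)$, a relation involves only auxiliary data.

\begin{rmk}\label{rmk_Isp}
\begin{enumerate}
\item In residue characteristic zero, $B_r$ is a single fibre or a ball $\{|x|<|\theta(r)|\}$. Dividing by $\theta(r)$ shows that $\Isp$ is generated by the one relation with $B=\fm$. This is $\bB\sim1+[\RV^\times_{<1}]\bB$, respectively $\bB\sim\sum_{0<|\xi|<1}|\xi|\bB$, as in \cite{HK,SV,Pige}.
\item Without volume forms, $\Isp$ preserves the degree in $\bB$ and is trivial in degree $0$. The relation in (1) holds in all characteristics, so $\bB$ is invertible in the ring associated to $\bV$.
\item With volume forms, the relations are homogeneous and are the same in every degree $n\geq1$. Hence multiplication by $\bB$ is injective on the part of $\bV$ of degree $n\geq1$.
\end{enumerate}
\end{rmk}

\begin{lem}\label{lem_glue}
Let $(F_u)$ and $(F'_u)$ be $A$-definable families of weighted auxiliary sets, indexed by an auxiliary set $U$. If $F_u=F'_u$ in $\bV_{Au}$ for all $u$, then the total spaces $\sum_uF_u$ and $\sum_uF'_u$ are equal in $\bV_A$.
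\end{lem}
\begin{proof}
The relations \eqref{eq_rel} are stable under products with weighted sets. So two weighted sets are congruent if and only if they are joined by a finite chain, each step of which is an isomorphism or replaces a summand equal to one side of \eqref{eq_rel} by the other side. After partitioning $U$, the chains form a definable family. The total space of a family of relations \eqref{eq_rel} is again such a relation, so the total spaces form a chain.
\end{proof}

\subsection{Cell decomposition}

\begin{dfn}
A \emph{standard map} over $A$ is a map $\chi=(\chi_1,\dots,\chi_d):\VF\to\bR$ with
\[\chi_i(x)=\rv_{N_i}\bigl(x-c_i(\chi_1(x),\dots,\chi_{i-1}(x))\bigr)\,,\]
where the $c_i$ are $A$-definable maps to $\VF$.
\end{dfn}

A nonempty fibre $\chi^{-1}(\xi)$ is an intersection of points and open balls, so it equals the smallest of them. Thus it is an $A\xi$-disc of the form $c_i(\xi_{<i})+\rv_{N_i}^{-1}(\xi_i)$, where $i$ depends definably on $\xi$. A concatenation of standard maps is standard. The next proof uses barycentres as in \cite{CHR,CHRV}.

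\begin{lem}\label{lem_standard}
For every finite $A$-definable $C\subset\VF$ and every $N$, there is a standard map over $A$ on whose fibres $\rv_N(x-c)$ is constant for all $c\in C$.
\end{lem}
\begin{proof}
Let $m=\#C$, $M=m!N$ and $C_0=C$. Given $C_{i-1}$, which depends on $\chi_{<i}(x)$, let $c_i$ be its barycentre ($0$ if it is empty) and put $\chi_i(x)=\rv_M(x-c_i)$. Let $C_i$ be the set of $c\in C_{i-1}$ such that $\rv_N(\cdot-c)$ is not constant on $c_i+\rv_M^{-1}(\chi_i(x))$.

Each $c\in C_i$ satisfies $|N||x-c|<|M||x-c_i|$. If $C_i=C_{i-1}$ had $m'\geq1$ elements, we would get
\[|m'|\,|x-c_i|=\Bigl|\sum_{c\in C_i}(x-c)\Bigr|<|m!|\,|x-c_i|\leq|m'|\,|x-c_i|\,.\]
Hence $C_m=\emptyset$, and $(\chi_1,\dots,\chi_m)$ has the required property.
\end{proof}

\begin{cor}\label{cor_cell}
\begin{enumerate}
\item If $W\subset\VF^n\times\bR$ is $A$-definable, there is an $A$-definable $h:\VF^n\to\bR'$ such that $W_x$ depends only on $h(x)$. For $n=1$ we can take $h$ standard.
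\item If $b\in\acl(A)$, then $b\in\dcl(A\xi)$ for some auxiliary tuple $\xi\in\dcl(Ab)$.
\end{enumerate}
\end{cor}
\begin{proof}
For $n=1$, (1) follows from Fact \ref{fact}(1) and the lemma. In general, take a standard map $\chi$ in the last variable and apply induction to $\{(x_{<n},\chi(x),\zeta):(x,\zeta)\in W\}$. For (2), note that the map in the lemma is injective on $C$.
\end{proof}

This also applies to weights, since a map $\omega$ to $\Gamma$ is coded by the set $\{(x,\zeta):|\zeta|=\omega(x)\}$.

\subsection{Integration in dimension \texorpdfstring{$1$}{1}}

\begin{lem}\label{lem_disc}
If $B$ is an $A$-disc and $\chi$ is a standard map over $A$, then
\[\sum_{\xi\in\chi(B)}\vol(B\cap\chi^{-1}(\xi))=\vol(B)\quad\text{in }\bV_A\,.\]
\end{lem}
\begin{proof}
We use induction on the length of $\chi$. Either $B$ lies in one fibre of $\chi_1$, or it is a union of such fibres. In the second case \eqref{eq_rel} applies to $B-c_1$. So the formula holds for $\chi_1$. Each nonempty $B\cap\chi_1^{-1}(\xi_1)$ is an $A\xi_1$-disc, on which the other components of $\chi$ form a shorter standard map over $A\xi_1$. We conclude by induction and Lemma \ref{lem_glue}.
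\end{proof}

Let $F=(F_x)_{x\in\VF}$ be an $A$-definable family of weighted auxiliary sets. Choose a standard map $\chi$ such that $F_x$ has a constant value $F_\xi$ on each fibre $\chi^{-1}(\xi)$, and put
\[\int F\,dx=\sum_{\xi\in\chi(\VF)}\vol(\chi^{-1}(\xi))\,F_\xi\ \in\bV_A\,.\]

\begin{prop}\label{prop_dim1}
This class is independent of $\chi$, and depends only on the classes of the $F_x$ in $\bV_{Ax}$. If $F_x=G$ on an $A$-disc $B$ and $F_x$ is empty elsewhere, it equals $\vol(B)G$.
\end{prop}
\begin{proof}
Let $\chi'$ be another choice. Lemma \ref{lem_disc}, applied to $\chi'$ on each fibre of $\chi$, and Lemma \ref{lem_glue} show that $\chi$ and $(\chi,\chi')$ give the same class. The same holds for $\chi'$ and $(\chi',\chi)$, and the two concatenations have the same fibres. The last assertion is Lemma \ref{lem_disc}.

Suppose $F_x=F'_x$ in $\bV_{Ax}$ for all $x$. The chains witnessing this form finitely many definable families of auxiliary data. Choose $\chi$ such that these data, $F$ and $F'$ are constant on its fibres. Then $F_\xi=F'_\xi$ in $\bV_{A\xi}$, and Lemma \ref{lem_glue} applies.
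\end{proof}

\subsection{Integration in dimension \texorpdfstring{$d$}{d}}
A weighted subset $X\subset\VF^n\times\bR$ is a family of weighted auxiliary sets over $\VF^n$. A set without volume form has weight $1$, and a volume form $\omega:X\to\Gamma$ is a weight of degree $0$. Integrating in $x_n,\dots,x_1$ successively gives a class $\int X\in\bV_A$, well defined by Proposition \ref{prop_dim1}.

The construction commutes with adding parameters. It has representatives which are uniform in definable families, and $\int X\times Y=\int X\cdot\int Y$. For every $A$-definable $h:X\to\bR'$ we have
\begin{equation}\label{eq_add}
\int X=\sum_{u\in\bR'}\int h^{-1}(u)\,.
\end{equation}
Indeed, $X$ is isomorphic over $\VF^n$ to the graph of $h$. The representative computed from this graph maps to $\bR'$, and its fibre at $u$ represents $\int h^{-1}(u)$. By Lemma \ref{lem_glue}, equalities of integrals can therefore be checked on the fibres of auxiliary maps.

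\begin{prop}[Fubini]\label{prop_fubini}
The class $\int X$ is independent of the order of the variables.
\end{prop}
\begin{proof}
It suffices to exchange two adjacent variables $x,y$. By Proposition \ref{prop_dim1} we may assume $n=2$. Using \eqref{eq_add}, fix first the auxiliary coordinates, then the value of a standard map in $y$ over $Ax$, then the value of a standard map in $x$. This reduces us to a constant weight on
\[X=\{(x,y):x\in B,\ y\in c(x)+E\}\,,\]
where $B$ and $E=\rv_N^{-1}(\zeta)$ are $A$-discs, $c$ is $A$-definable, and $c$ has the Jacobian property on $B$ if $B$ is a ball. Integrating first in $y$ gives the weight times $\vol(B)\vol(E)$.

If $c(x)+E$ is independent of $x\in B$, then $X$ is a product of discs and the other order gives the same result. Otherwise $B$ is a ball, $\lambda=|c'|$ is nonzero, and $\rad(E)<\lambda\rad(B)$. The projection of $X$ to the second coordinate is then the ball $B'=c(B)+E$, of radius $\lambda\rad(B)$. For $y\in B'$, the disc $y-E$ lies in $c(B)$. So the fibre $c^{-1}(y-E)$ is a point or an open ball, of radius $\rad(E)/\lambda$. As $\rv(c')$ is $A$-definable, $B'$ is an $A$-disc and the fibre is an $Ay$-disc. The product of their volumes is $\vol(B)\vol(E)$.
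\end{proof}

\begin{thm}\label{thm_cov}
\begin{enumerate}
\item Without volume forms, two sets in $A$-definable bijection have the same integral in $\bV_A$.
\item With volume forms, subsets of $\VF^n\times\bR$ of dimension $<n$ have integral $0$. If $f:X\to Y$ is an $A$-definable bijection between subsets of $\VF^n\times\bR$, and $\omega=(\omega'\circ f)|\Jac f|$ outside a set of dimension $<n$, then $\int(X,\omega)=\int(Y,\omega')$.
\end{enumerate}
\end{thm}
\begin{proof}
By \eqref{eq_add} we may fix the auxiliary coordinates of $x$ and of $f(x)$.

(1) Integrate the graph of $f$, starting with the coordinates of $Y$. At each of these steps the fibres are points, of volume $1$, so the result is $\int X$. By Fubini it is also $\int Y$.

(2) A set of dimension $<n$ is a finite union of sets on which some coordinate is algebraic over the others. Integrating that coordinate first gives $0$.

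Let $n=1$. By \eqref{eq_add} we may assume that $X$ is a disc and $\omega$ is constant, and that $f$ has the Jacobian property if $X$ is a ball. In that case $Y$ is a disc of radius $|f'|\rad(X)$, and the formula holds. By Fubini it then holds, for any $n$, when $f$ changes only one coordinate or permutes the coordinates. By the chain rule it is stable under composition.

Now let $a\in X$ have coordinates algebraically independent over $A$. Both $a$ and $f(a)$ are bases of $\acl(Aa)$. By exchange there are bases $p_0(a)=a,p_1(a),\dots,p_n(a)$ made of coordinates of $(a,f(a))$, such that consecutive ones differ in one place and $p_n(a)$ is a permutation of $f(a)$. By Corollary \ref{cor_cell}(2) there is an auxiliary tuple $h(a)\in\dcl(Aa)$ with $a\in\dcl(A,p_i(a),h(a))$ for all $i$.

So $a$ lies in an $A$-definable set on which every $p_i$ is injective on each fibre of $h$. On such a fibre, $f$ is the composite of the maps $p_{i+1}\circ p_i^{-1}$ and a permutation. Finitely many such sets cover $X$ up to dimension $<n$, and \eqref{eq_add} finishes the proof.
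\end{proof}

\section{Adding arbitrary sections}\label{sec_sections}

Let $\Sigma$ be a set of new function symbols $\sigma:\bR\to\VF$. Let $\cT'$ be an $\cL\cup\Sigma$-theory whose set of $\cL$-consequences is $\cT$. We assume only that for each $N$ some $s_N\in\Sigma$ is a section of $\rv_N$.

\subsection{Constructible sets}

\begin{dfn}
The \emph{constructible maps} form the smallest class which contains $\Sigma$ and the $\cL$-definable maps from the sets $\VF^n\times\bR$ to such sets or to $\Gamma$, and which is closed under composition and forming tuples. A \emph{constructible set} is the preimage of an $\cL$-definable set under a constructible map. These sets are the objects of $\VF_\Sigma$. An \emph{isomorphism} is a bijection which, together with its inverse, is the restriction of a constructible map.

The pair $(\cL,\Sigma)$ is \emph{closed} if every constructible auxiliary set is $\cL$-definable.
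\end{dfn}

Any pair becomes closed if we add to $\cL$ a predicate for each $\cL\cup\Sigma$-definable auxiliary set. This preserves 1-h-minimality by Fact \ref{fact}(4), and it is the convention made in Theorem \ref{thmA}.

\begin{dfn}
A \emph{tower} is a map $\chi=(\chi_1,\dots,\chi_r):\VF^n\times\bR\to\bR'$ with
\[\chi_i(x)=h_i\bigl(x,\sigma_1(\chi_1(x)),\dots,\sigma_{i-1}(\chi_{i-1}(x))\bigr)\,,\]
where $h_i$ is $\cL$-definable and $\sigma_1,\dots,\sigma_r\in\Sigma$. We write $\sigma(\xi)=(\sigma_1(\xi_1),\dots,\sigma_r(\xi_r))$. The tower is \emph{adapted} to a map $f$ if $f(x)=F(x,\sigma(\chi(x)))$ for some $\cL$-definable $F$. It is adapted to a set if it is adapted to its characteristic function.
\end{dfn}

Every constructible map has an adapted tower: list the arguments of the occurrences of $\Sigma$, innermost first. Towers can be concatenated. If $\chi$ is adapted to $X$ and $f$, then $X_\xi=X\cap\chi^{-1}(\xi)$ and $f|_{X_\xi}$ belong to $\cL$-definable families, with parameter $(\xi,\sigma(\xi))$.

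We will use the following observation. Let $f:X\to Y$ be an isomorphism with inverse $g$. Take $\chi$ adapted to $X$ and $f$, and $\chi'$ adapted to $Y$ and $g$. Then
\begin{equation}\label{eq_towers}
(\chi,\chi'\circ f)\quad\text{and}\quad(\chi',\chi\circ g)
\end{equation}
are towers, and $f$ matches their fibres in $X$ and $Y$ by bijections which are $\cL$-definable with parameters $\xi,\xi',\sigma(\xi),\sigma'(\xi')$.

Call a subset of $\VF^n\times\bR$ \emph{null} if it has empty interior.

\begin{lem}\label{lem_null}
Let $\chi$ be adapted to $X\subset\VF^n\times\bR$. Then $X$ is null if and only if every $X_\xi$ has dimension $<n$. Null constructible sets are stable under finite unions, and under isomorphisms between subsets of $\VF^n\times\bR$. Every constructible map is $\mathcal C^1$ outside a null constructible set.
\end{lem}
\begin{proof}
If some $X_\xi$ has dimension $n$, it has nonempty interior. Conversely, by Fact \ref{fact}(3), an $\cL$-definable set of dimension $n$ has a fibre of dimension $n$ under any $\cL$-definable auxiliary map, parameters being allowed. If $X$ contains an open box, apply this to the box and to $\chi_1,\dots,\chi_r$ in turn.

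Stability follows by using a common tower, and by \eqref{eq_towers}. Finally, let $\chi$ be adapted to $f$, and consider the points $x$ near which $\chi$ is constant and $f$ is $\mathcal C^1$. They are defined by an $\cL$-formula in $x$ and $\sigma(\chi(x))$. Their complement meets each fibre of $\chi$ in dimension $<n$.
\end{proof}

\begin{dfn}
The objects of $\mu_\Gamma\VF_\Sigma[n]$ are the pairs $(X,\omega)$, with $X\subset\VF^n\times\bR$ and $\omega:X\to\Gamma$ constructible. An isomorphism $(X,\omega)\to(Y,\omega')$ is an isomorphism $f$ between complements of null constructible sets such that $\omega=(\omega'\circ f)|\Jac f|$ outside a null constructible set. The direct sum over $n$ is $\mu_\Gamma\VF_\Sigma[*]$.
\end{dfn}

Such isomorphisms can be composed and inverted, by Lemma \ref{lem_null} and the chain rule.

\subsection{Lifting bijections}
The \emph{lift} of an auxiliary set $R$ of constant weight $\bB^j$ is $R\times\fm^j$. The lift of $R$ with weight $\gamma(r)\bB^j$ is $R\times\fm^j$ with volume form $\gamma(r)$. Extending additively gives a semiring morphism $\fL$ from $\bS$ to the Grothendieck semiring of constructible sets. It corresponds to the usual lift $\rv^{-1}(R)$ through the maps $x\mapsto x/s_1(\rv x)-1$.

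\begin{lem}\label{lem_lift}
The following isomorphisms are given by expressions in $\cL$-definable maps and the $s_N$ which are valid for all sections. The pair $(\cL,\Sigma)$ need not be closed.
\begin{enumerate}
\item The two sides of \eqref{eq_rel}, for $A=\emptyset$, have isomorphic lifts.
\item Let $(X_z)$ be an $\cL$-definable family of sets, with or without volume forms. Let $(F_z)$ be the family of representatives of $\int X_z$ constructed in Section \ref{sec_int}. Then $X_z\simeq\fL F_z$, uniformly in $z$.
\end{enumerate}
\end{lem}
\begin{proof}
An open ball of radius $|\theta|$ with a marked point $b$ is sent onto $\fm$ by $x\mapsto(x-b)/s_1(\theta)$, and the Jacobian has valuation $|\theta|^{-1}$. The ball $c+\rv_N^{-1}(\xi)$ has the marked point $c+s_N(\xi)$.

For (2), straighten in this way the fibres of the standard maps used for $x_n,\dots,x_1$ successively. The Jacobian matrix of each step is triangular almost everywhere, with the required determinant. With volume forms, the fibres which are points form a null set.

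For (1), both lifts are isomorphic to $\bigsqcup_rB_r\times\fL(\ell(r))$ as soon as we can mark a point in $B_r$ uniformly. If $0\in B_r$, take $0$. Otherwise $|x|$ is constant on $B_r$, and $|Nx|\leq|\theta|\leq|x|$, where $|\theta|=\rad(B_r)$. If $|x|=|\theta|$, then $B_r$ is a fibre of $\rv$ and we use $s_1$. If not, then $|N|<1$, and $1+N^2s_1(\theta)^{-1}B_r$ is an open ball of radius $|N^2|$ inside $1+\fm$. It is a fibre of $\rv_{N^2}$, and we use $s_{N^2}$.
\end{proof}

\subsection{Integration morphisms}
Assume now that $(\cL,\Sigma)$ is closed. For an auxiliary tuple $\xi$, let $\hat\xi$ be the set of values at $\xi$ of constructible maps to $\VF$ and the auxiliary sorts. An $\cL(\hat\xi)$-definable auxiliary set is the fibre at $\xi$ of a constructible auxiliary set, so it is $\cL(\xi)$-definable. Hence $\bV_{\hat\xi}=\bV_\xi$.

Let $\chi$ be a tower adapted to $X$, and to its volume form if there is one. Choose representatives of $\int X_\xi\in\bV_{\hat\xi}$ uniformly in the parameter $(\xi,\sigma(\xi))$. They form a constructible family indexed by $\xi$, which is $\cL$-definable by closedness. So we can put
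\[J_\chi(X)=\sum_\xi\int X_\xi\ \in\bV\,.\]
By Lemma \ref{lem_glue}, this does not depend on the representatives.

\begin{lem}\label{lem_tower}
Let $\eta$ be an auxiliary tuple, $X$ an $\cL(\hat\eta)$-definable weighted set and $\chi$ any tower. Then $\int X=\sum_\xi\int X_\xi$ in $\bV_\eta$.
\end{lem}
\begin{proof}
We use induction on the length $r$ of $\chi$, the case $r=0$ being trivial. Write $\xi=(\xi',\xi_r)$. The fibre $X_{\xi'}$ of the shorter tower is $\cL(\widehat{\eta\xi'})$-definable, and so is the restriction of $\chi_r$ to it. By \eqref{eq_add},
\[\int X_{\xi'}=\sum_{\xi_r}\int X_{\xi'\xi_r}\quad\text{in }\bV_{\widehat{\eta\xi'}}=\bV_{\eta\xi'}\,.\]
Sum over $\xi'$ by Lemma \ref{lem_glue} and apply the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\chi$ and $\chi'$ be adapted to $X$. Applying Lemma \ref{lem_tower} to each $X_\xi$ gives $J_\chi(X)=J_{(\chi,\chi')}(X)$, and symmetrically. So $J(X)=J_\chi(X)$ is independent of $\chi$, and it is additive. With volume forms, it vanishes on null sets by Lemma \ref{lem_null} and Theorem \ref{thm_cov}.

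Let $f:X\to Y$ be an isomorphism. With volume forms, first remove the exceptional null sets. Compute $J(X)$ and $J(Y)$ with the towers \eqref{eq_towers}, taking $\chi$ and $\chi'$ adapted to the volume forms too. Corresponding fibres are in $\cL(\widehat{\xi\xi'})$-definable bijection. On the interior of a fibre, the Jacobian of this bijection is that of $f$. Theorem \ref{thm_cov} and Lemma \ref{lem_glue} give $J(X)=J(Y)$.

By Lemma \ref{lem_lift}(1), $\fL$ descends to $\bV$. By Proposition \ref{prop_dim1}, $J(\fL F)=F$. Finally, $x\mapsto(\chi(x),x)$ is an isomorphism from $X$ to $\bigsqcup_\xi X_\xi$. Lemma \ref{lem_lift}(2), with $z=(\xi,\sigma(\xi))$, shows that the latter is isomorphic to $\fL J_\chi(X)$. Thus $J$ is inverse to the semiring morphism $\fL$, and we set $\int=J$.
\end{proof}

\section{Examples: sections for which every definable set is constructible}\label{sec_examples}

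Let $s$ be a section of $\rv$ and $\cL'=\cL\cup\{s\}$. Let $\Sigma_s$ consist of the maps $\sigma:\bR\to\VF$ for which there are an $\cL$-definable set $P\subset\bR\times\RV^m$ projecting onto $\bR$ and an $\cL$-definable map $F$ such that
\[\sigma(\xi)=F(\xi,s(\eta))\quad\text{for all }(\xi,\eta)\in P\,.\]
These maps are $\cL'$-definable, and $s\in\Sigma_s$. In this section constructibility refers to $\Sigma_s$.

\subsection{A criterion}
Consider the following conditions.
\begin{itemize}
\item[(P)] For every $\cL$-definable $W\subset\VF^m\times\bR$, the set $\{(\eta,\zeta):(s(\eta),\zeta)\in W\}$ is $\cL$-definable.
\item[(S)] For every $\cL$-definable $W\subset\VF^n\times\VF^m\times\bR$, there is a constructible $\chi:\VF^n\to\bR'$ such that $\{(\eta,\zeta):(a,s(\eta),\zeta)\in W\}$ depends only on $\chi(a)$.
\end{itemize}

\begin{prop}\label{prop_crit}
Assume \textup{(P)} and \textup{(S)}. Then all $\cL'$-definable sets and maps are constructible, and all $\cL'$-definable auxiliary sets are $\cL$-definable. The two conditions persist when structure is added to the auxiliary sorts.
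\end{prop}
\begin{proof}
Call a set \emph{existential} if it has the form $\{x:\exists\eta\ (x,s(\eta))\in W\}$ with $W$ being $\cL$-definable. These sets are stable under intersections and projections. They include the constructible sets: write out a tower, use the definition of $\Sigma_s$, and note that $\eta=\rv(s(\eta))$. By (P), existential auxiliary sets are $\cL$-definable.

Let $X\subset\VF^n\times\bR$ be existential. By (S), $X_a$ depends only on $\chi(a)$ for some constructible $\chi$. The set $X'=\{(\chi(a),\zeta):(a,\zeta)\in X\}$ is existential and auxiliary, hence $\cL$-definable, and
\begin{equation}\label{eq_sep}
X=\{(a,\zeta):(\chi(a),\zeta)\in X'\}\,.
\end{equation}
So existential sets are constructible. The constructible sets are therefore stable under Boolean operations and projections, and they are all the $\cL'$-definable sets.

Let $f$ be an $\cL'$-definable map. If its values are auxiliary or in $\Gamma$, then \eqref{eq_sep} for its graph shows that it is constructible. If its values are in $\VF$, take a tower $\chi$ adapted to its graph. The auxiliary map $\xi(x)=\chi(x,f(x))$ is constructible, and $f(x)$ is the unique solution of an $\cL$-formula with parameters $x$, $\xi(x)$ and $\sigma(\xi(x))$.

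Finally, let $\cL_1$ be an expansion of $\cL$ on the auxiliary sorts. We claim that each $\cL_1$-definable $W\subset\VF^n\times\bR$ has the form $\{(x,\zeta):(h(x),\zeta)\in W_1\}$, with $h$ being $\cL$-definable and $W_1$ auxiliary. For $\cL$-definable sets this is Corollary \ref{cor_cell}(1). The form is preserved by Boolean operations and auxiliary quantifiers. It is preserved by a quantifier $\exists y\in\VF$, because the set $h(x,\VF)$ depends only on an $\cL$-definable auxiliary function of $x$. This proves the claim, and (P) and (S) for the graph of $h$ imply them for $W$.
\end{proof}

Given Theorem \ref{thmA}, to prove Theorem \ref{thmB} it remains to check (P) and (S), and in case (4) that $\Sigma_s$ contains sections of all $\rv_N$. The four theories are 1-h-minimal by \cite[\S6]{CHR} and \cite{CHRV}.

\subsection{Coherent sections in residue characteristic zero}

\begin{dfn}
Assume that the residue characteristic is zero. The section $s$ is \emph{coherent} if, for every tuple $\eta$ in $\RV$ and every $b\in\acl_\cL(s(\eta))$, there are an $\cL$-definable set $U$ containing $(\eta,\rv(b))$ and an $\cL$-definable map $F$ such that $s(\zeta')=F(s(\eta'),\zeta')$ for all $(\eta',\zeta')\in U$.
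\end{dfn}

\begin{lem}\label{lem_P}
Coherence for tuples of length $<m$ implies \textup{(P)} for $m$ field variables.
\end{lem}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. For $y\in\VF^{m-1}$ let $C(y)\ni0$ be a definable family of finite sets preparing $W_y$. By induction, the set $V$ of those $\eta$ with $\eta_m\in\rv(C(s(\eta_{<m})))$ is $\cL$-definable.

Outside $V$, the condition $(s(\eta),\zeta)\in W$ is equivalent to
\[\forall y'\in\rv^{-1}(\eta_m)\quad(s(\eta_{<m}),y',\zeta)\in W\,.\]
By coherence and compactness, $V$ is covered by finitely many $\cL$-definable sets on which $s(\eta_m)=F(s(\eta_{<m}),\eta_m)$. In both cases the induction hypothesis applies.
\end{proof}

\begin{lem}\label{lem_imm}
Let $B_0\subset B$ be $\acl_\cL$-closed subfields of a model $K$, with $\rv(B_0)=\rv(B)$. Let $y\in K$ with $\rv(y)\notin\rv(B)$.
\begin{enumerate}
\item Any map $\phi:B\to K$ which is $\cL$-elementary over $\RV(K)$ remains so when extended by $y\mapsto y$.
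\item We have $\rv(\acl_\cL(B_0y))=\rv(\acl_\cL(By))$.
\end{enumerate}
\end{lem}
\begin{proof}
The ball $D=\rv^{-1}(\rv y)$ is disjoint from $B$. By Fact \ref{fact}(1), every $B$-definable subset of $K\times\RV^l$ has constant fibre over $D$. So a formula true of $y$ over $B\cup\RV(K)$ is true throughout $D$. This last statement is a formula over $B\cup\RV(K)$, which $\phi$ preserves. This proves (1).

For (2), by induction on the number of elements of $B$ involved, it suffices to prove
\[\rv(\acl_\cL(B'by))\subset\rv(\acl_\cL(B'y))\]
for $b\in B$ and $B_0\subset B'\subset B$ with $B'$ being $\acl_\cL$-closed. We may assume $b\notin B'$. Let $e\in E(b,y)$, where $E$ is a $B'$-definable family of finite sets. Put
\[Z_x=\{(\eta,\zeta):\zeta\in\rv(E(x,y'))\text{ for all }y'\in\rv^{-1}(\eta)\}\,.\]
By the first paragraph, $(\rv y,\rv e)\in Z_b$. Let $C\subset B'$ prepare $Z$, and let $c\in C$ be nearest to $b$. Choose $d\in B_0$ with $\rv(d)=\rv(b-c)$. Then $|c+d-b|<|b-c'|$ for all $c'\in C$, so $Z_{c+d}=Z_b$. Hence $\rv(e)\in\rv(E(c+d,y))$, and $c+d\in B'$.
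\end{proof}

\begin{prop}\label{prop_coh}
A coherent section satisfies \textup{(P)} and \textup{(S)}.
\end{prop}
\begin{proof}
Lemma \ref{lem_P} gives (P). Let $a,a'\in K^n$ have the same image under every constructible auxiliary map. By compactness, (S) follows if $a$ and $a'$ have the same $\cL$-type over $s(\RV(K))\cup\RV(K)$.

Let $A$ be the set of values $f(a)$ of constructible maps $f$ to $\VF$. By Corollary \ref{cor_cell}(1), the map $\phi:f(a)\mapsto f(a')$ is well defined and $\cL$-elementary over $\RV(K)$. By Corollary \ref{cor_cell}(2), it extends uniquely to such a map on $B=\acl_\cL(A)$.

Let $b\in B$. By Corollary \ref{cor_cell}(1), $\rv(b)$ lies in a finite set $Z_\xi$, where $(Z_\xi)$ is an $\cL$-definable family and $\xi$ is the value at $a$ of a constructible auxiliary map. The coefficients of $\prod_{\zeta\in Z_\xi}(X-s(\zeta))$ are values at $\xi$ of maps in $\Sigma_s$: take for $P$ the set of enumerations of $Z_\xi$. So they lie in $A$ and are fixed by $\phi$. It follows that $B_0=\acl_\cL(s(\rv B))$ is contained in $B$. It is fixed pointwise by $\phi$, by Corollary \ref{cor_cell}(2) again.

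Thus $B_0\subset B$ are $\acl_\cL$-closed, $\rv(B_0)=\rv(B)$, the map $\phi$ fixes $B_0$, and $B_0$ is the algebraic closure of a subset of $s(\RV(K))$. By coherence, $B_0$ is stable under $s\circ\rv$. Let $y=s(\eta)$. If $\eta\in\rv(B)$, then $y\in B_0$. Otherwise Lemma \ref{lem_imm} lets us replace $B_0$ and $B$ by $\acl_\cL(B_0y)$ and $\acl_\cL(By)$, and extend $\phi$, keeping the same properties. After finitely many steps, $\phi$ fixes any given finite subset of $s(\RV(K))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}, cases \textup{(1)--(3)}]
By Proposition \ref{prop_crit} we may omit the extra structure on $\RV$, and by Proposition \ref{prop_coh} it suffices to check coherence. Let $b\in\acl_\cL(s(\eta))$ be nonzero and $\zeta=\rv(b)$.

(1) By elimination of field quantifiers \cite{Bas,Fle}, $b$ is a root of a nonzero polynomial $\sum a_iX^i$ with $a_i\in\mathbb Z[s(\eta)]$. Group the monomials of each nonzero $a_i$ by valuation. Each group sums to an element of $s(\RV)$, so the largest nonzero group $Q_i(s(\eta))$ equals $s(\rv a_i)$. Let $I$ be the set of $i$ for which $|a_ib^i|$ is maximal. Then
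\[\sum_{i\in I}Q_i(s(\eta))\,s(\zeta)^i=0\,,\]
because the terms lie in $s(\RV)$, have equal valuation, and their leading terms cancel.

Let $U$ be the set of $(\eta',\zeta')$ at which all monomials of this sum have the same nonzero valuation, their leading terms sum to zero, and those of each single $Q_i$ do not. On $U$, the polynomial $\sum_IQ_i(s(\eta'))(s(\zeta')Y)^i$ is a nonzero multiple of a nonzero polynomial over $s(k)$ vanishing at $1$. Such a polynomial has no other root in $1+\fm$. So $s(\zeta')$ is the only root of $\sum_IQ_i(s(\eta'))X^i$ in $\rv^{-1}(\zeta')$, and this defines $F$.

(2) Here $\cL$ names the $t$-adically convergent power series over $k[[t]]$, including the constants. We use two known results. By analytic quantifier elimination \cite[Theorem 6.3.7]{CLi}, each $\cL$-definable subset of $\RV^l$ is definable in the pure valued field with parameters from $\RV(k((t)))$. Also, the pure valued field is effective \cite[\S3]{SV}: a finite subset of $\RV$ definable over $A\subset\VF$ is contained in $\rv(\acl(A))$.

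We argue by induction on the length $m$ of $\eta$. By Lemma \ref{lem_P}, (P) holds for $m$ field variables. So the finite $\cL(s(\eta))$-definable set containing $\zeta$ is $\cL(\eta)$-definable. It is then definable in the pure field over $\eta$ and a tuple $\gamma$ from $\RV(k((t)))$. By effectivity, $\zeta$ is the leading term of an element algebraic over $s(\eta,\gamma)$ in the pure field. Apply case (1) to $(\eta,\gamma)$, noting that $\gamma$ and $s(\gamma)$ are $\cL$-definable.

(3) Let $\mathbb E$ be the field of exponents of $T$. The residue field is a model of $T$, with $\cL$-definable structure. Quantifier elimination \cite{DL} gives $\acl_\cL=\dcl_T$, since the valuation ring is open and closed and $T$-definable functions of one variable are piecewise continuous.

We may assume that all $\eta_j$ are positive and that $|\eta_1|,\dots,|\eta_q|$ is a basis of the $\mathbb E$-span of the $|\eta_j|$. For $j>q$ write $\eta_j=u_j\prod_{i\leq q}\eta_i^{\lambda_{ij}}$ with $u_j\in k$. The field $K'=\dcl_T(s(\eta))$ is generated by $s(u)$ and $s(\eta_1),\dots,s(\eta_q)$, so $\rk K'\leq\rk(u)+q$. The Wilkie inequality \cite{vdD97} states that
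\[\rk K'\geq\rk k(K')+\dim_{\mathbb E}\Gamma(K')\,.\]
Hence $k(K')=\dcl_T(u)$, and $\Gamma(K')$ is spanned by $|\eta_1|,\dots,|\eta_q|$. So $\zeta=g(u)\prod_{i\leq q}\eta_i^{\lambda_i}$ for some $T$-definable function $g$. These equations define $U$, and on $U$ the same equations hold after applying $s$.
\end{proof}

\subsection{Teichm\"uller section in mixed characteristic}
Let $K$ be as in case (4), with residue characteristic $p$. The language names $\pi$ and the maps $|\pi^n|\mapsto\rv_N(\pi^n)$, which amounts to having angular components. Conditions (P) and (S) can be checked in $K$ itself.

The map $u\mapsto\tau(u)\bmod\pi^M$ is $\cL$-definable, since $\tau(u)\equiv y^{p^M}$ for any lift $y$ of $u^{1/p^M}$. So Teichm\"uller digits identify $\cO/\pi^M$ definably with $k^M$. If $|N|=|\pi|^e$, each element of $\RV_N^\times$ has a unique representative $\sum_{j=0}^e\tau(u_j)\pi^{n+j}$. This gives a section $s_N\in\Sigma_s$.

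The next lemma is a noetherian argument in the spirit of \cite{TV,vdD99}.

\begin{lem}\label{lem_gap}
For every $D\in\cO[y_1,\dots,y_r]$ there is $M$ such that, for all $u\in k^r$, if $D(\tau(u))\in\pi^M\cO$ then $D(\tau(u))=0$.
\end{lem}
\begin{proof}
The ring $\cO$ is finite free over the Witt ring $W(k)$, so we may assume that $D$ has coefficients in $W(k)$. The Witt components of $D(\tau(u))$ are polynomials in $u$ over $k$. Finitely many of them generate the same ideal as all of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}, case \textup{(4)}]
By elimination of field quantifiers \cite{Bas,Fle}, an $\cL$-formula depends on its field variables only through finitely many terms $\rv_N(P(x))$ with $P\in\mathbb Z[\pi][x]$. As $s$ is multiplicative and $\pi=s(\rv\pi)$, it suffices to prove the following for all $m$ and $N$.
\begin{enumerate}
\item[(a)] For each choice of signs, the map $\eta\mapsto\rv_N(\sum_{i=1}^m\pm s(\eta_i))$ is $\cL$-definable.
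\item[(b)] There is a constructible auxiliary map $\chi$ on $\VF^m$ such that the function $\eta\mapsto\rv_N(\sum_{i=1}^ma_is(\eta_i))$ depends only on $\chi(a)$.
\end{enumerate}
Both proofs are by induction on $m$, which also disposes of the cases where some $a_i$ or $\eta_i$ is zero. Write $s(\eta_i)=\tau(u_i)\pi^{n_i}$.

(a) We may assume $\min n_i=0$. Put $d_0=0$. Let $d_{j+1}>d_j$ satisfy Lemma \ref{lem_gap} for the finitely many polynomials $\sum_{i\in I}\pm\pi^{e_i}y_i$ with $I\subset\{1,\dots,m\}$ and $0\leq e_i\leq d_j$. For some $j<m$, no $n_i$ lies in $(d_j,d_{j+1}]$. Consider the sum of the terms with $n_i\leq d_j$. Whether it vanishes modulo $\pi^{d_{j+1}}$ is an $\cL$-definable condition. If it does, it is zero, and we drop these terms. If it does not, the whole sum is not divisible by $\pi^{d_m}$. Its image in $\RV_N$ is then computed modulo a fixed power of $\pi$, hence definably. This proves (a), and so (P).

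(b) Let $M$ satisfy Lemma \ref{lem_gap} for the determinants of size at most $m$. Let $I\subset\{1,\dots,m\}$, and let $b\in(\cO/\pi^M)^I$ have a unit coordinate. Let $H_b\subset K^I$ be spanned by the vectors $\tau(u)$ with $\sum_Ib_i\tau(u_i)=0$ in $\cO/\pi^M$. Any $\#I$ of these vectors have determinant divisible by $\pi^M$, hence zero. So $H_b\neq K^I$.

Let $c(b)\neq0$ be the first vector of the reduced echelon basis of the annihilator of $H_b$. It is an $\cL$-definable function of any $\#I$ of the above vectors which span $H_b$. By (P), the set of such spanning families is $\cL$-definable uniformly in $b$. So the coordinates of $c$ belong to $\Sigma_s$.

Now let $|a_i|=|\pi|^{\alpha_i}$ and $\mu=\min_i(\alpha_i+n_i)$, and put
\[\delta_i=\alpha_i+n_i-\mu\,,\qquad I=\{i:\delta_i<M\}\,,\qquad b_i=a_i\pi^{\delta_i-\alpha_i}\bmod\pi^M\quad(i\in I)\,.\]
These data are determined by $\eta$ and $\rv_{Np^M}(a)$, and $b$ has a unit coordinate. If $\sum_Ib_i\tau(u_i)\neq0$, then $\sum a_is(\eta_i)$ is not divisible by $\pi^{\mu+M}$, and its image in $\RV_N$ is also determined by $\eta$ and $\rv_{Np^M}(a)$. Otherwise $(\tau(u_i))_{i\in I}\in H_b$, which gives
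\[\sum_{i\in I}c_i(b)\,\pi^{\alpha_i-\delta_i}\,s(\eta_i)=0\,.\]
There are finitely many possible pairs $(I,(\delta_i)_{i\in I})$, and for each of them the coefficients of this relation are constructible functions of $a$. Eliminate $s(\eta_j)$ for the least $j$ with $c_j(b)\neq0$. The sum becomes $\sum_{i\neq j}a'_is(\eta_i)$, where $a'$ is a constructible function of $a$ depending on the pair.

Let $\chi(a)$ consist of $\rv_{Np^M}(a)$ and of the values given by induction for all these tuples $a'$ and all proper subtuples of $a$. This map satisfies (b), and (S) follows.
\end{proof}

\begin{rmk}\label{rmk_witt}
In case (4), $\Isp$ is generated by the relation of Remark \ref{rmk_Isp}(1) together with $\bB\sim[k]\bB$, respectively $\bB\sim[k]|\pi|\bB$. Indeed, if $0\notin B_r$, digits identify $\rv_N(B_r)$ with a bounded power of $k$. If $0\in B_r$, we first apply the relation of Remark \ref{rmk_Isp}(1).
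\end{rmk}

\section{Kontsevich-Zagier conjecture for all sections at once}\label{sec_KZ}

We return to an arbitrary 1-h-minimal theory $\cT$, with no added structure.

\subsection{Universal isomorphisms}

\begin{dfn}
An \emph{expression} is a formal composite of $\cL$-definable maps and symbols $s_N$. Two definable sets $X$ and $Y$ are \emph{universally isomorphic} if there are expressions $f,g$ which define inverse bijections between them, in every model and for every choice of sections $s_N$.

For $(X,\omega)$ and $(Y,\omega')$ in $\VF^n\times\bR$, we require instead that, in every model and for all sections, the following hold for $x\in X$ outside a null set: $f(x)\in Y$, $g(f(x))=x$, $f$ is $\mathcal C^1$ near $x$, and $\omega(x)=\omega'(f(x))|\Jac f(x)|$. We require the same with $(X,f)$ and $(Y,g)$ exchanged.
\end{dfn}

\begin{thm}\label{thm_univ}
With or without volume forms, if $\int X=\int Y$ in $\bV$, then $X$ and $Y$ are universally isomorphic. Conversely, if they are universally isomorphic, then $\bB^m\int X=\bB^m\int Y$ for some $m$.
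\end{thm}

For the converse we treat the values of the sections as extra variables of integration, in the way one samples a random function only where it is evaluated.

\begin{proof}
Suppose $\int X=\int Y$, and join representatives by a chain as in Lemma \ref{lem_glue}. Lemma \ref{lem_lift} gives universal isomorphisms from $X$ and $Y$ to the lifts of the two ends, and between the lifts of consecutive terms. They compose by Lemma \ref{lem_null}, whose proof does not use closedness.

Conversely, let $f,g$ be a universal isomorphism. Evaluating $g(f(x))$ involves a fixed number $m$ of successive \emph{queries} $(N_i,\xi_i)$, first those of $f$ and then those of $g$. Each $\xi_i$ is a definable function of $x$ and of the earlier \emph{answers} $s_{N_j}(\xi_j)$. Call a query \emph{fresh} if $\xi_i\neq0$ and it has not occurred before.

Define a set $\widetilde X$ of tuples $(x,y_1,\dots,y_m)$, with $x\in X$, recursively. If the $i$-th query is fresh, $y_i$ ranges over $\rv_{N_i}^{-1}(\xi_i)$ and serves as its answer. Otherwise the answer is $0$ or an earlier answer, and $y_i$ ranges over $\fm$ and is ignored. The set $\widetilde X$ is $\cL$-definable, and so are the resulting values $F(x,y)$ of $f$ and $G(x,y)$ of $g\circ f$. With volume forms, give $\widetilde X$ the form $\omega(x)\prod_{i\text{ fresh}}|N_i\xi_i|^{-1}$. Integrating in $y_m,\dots,y_1$ gives
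\[\int\widetilde X=\bB^m\int X\,.\]
Define $\widetilde Y$ in the same way from $f\circ g$. It also involves $m$ queries.

No query receives two answers, so the answers recorded by a point of $\widetilde X$ extend to a family of sections. Without volume forms, it follows that $F\in Y$ and $G=x$ on all of $\widetilde X$. With volume forms, we claim that outside a set of dimension $<n+m$ we have
\begin{equation}\label{eq_good}
F\in Y\,,\qquad G=x\,,\qquad\omega(x)=\omega'(F)\,|\det\partial_xF|\,.
\end{equation}
If not, in some model \eqref{eq_good} fails at every point of an open box $U\times V$ on which all queries are constant and $F$ is $\mathcal C^1$. Fix $y\in V$, and sections extending the corresponding answers. For these sections $f=F(\cdot,y)$ and $g\circ f=G(\cdot,y)$ on $U$. So the conditions of the definition fail on the open set $U$, a contradiction.

Let $\widetilde X^0\subset\widetilde X$ be defined by $F\in Y$ and $G=x$, and define $\widetilde Y^0$ likewise. Let $(x,y)\in\widetilde X^0$ and $z=F(x,y)$. With the same answers, evaluating $f(g(z))$ makes the same queries, with the two blocks exchanged. Let $y'$ be the permutation of $y$ which puts each answer at the first occurrence of its query in the new order, and keeps the ignored coordinates in their order. Then $\Phi(x,y)=(z,y')$ is a definable bijection $\widetilde X^0\to\widetilde Y^0$, whose inverse is given by the same rule.

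With volume forms, the permutation is locally constant almost everywhere, so $|\Jac\Phi|=|\det\partial_xF|$. The set of distinct queries is unchanged, so $\Phi$ preserves the volume forms by \eqref{eq_good}. In both cases Theorem \ref{thm_cov} gives $\int\widetilde X=\int\widetilde Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Part (1) follows from Theorem \ref{thm_univ} and Remark \ref{rmk_Isp}(3). For (2), $\bB$ is invertible in the ring associated to $\bV$, so $\int$ defines a morphism to it from the Grothendieck ring of universal isomorphism classes. By Lemma \ref{lem_lift}, $\fL$ induces its inverse.
\end{proof}

\subsection{Conclusion}
One might hope for a single statement with the advantages of all three theorems: every 1-h-minimal theory, all first-order definable sets, and unchanged auxiliary sorts. This is false. First, for an arbitrary section, one cannot allow all first-order definable bijections.

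\begin{example}
Let $K$ be a countable model of $\ACVF(0,0)$, and choose a bijection $u:\RV^\times\to1+\fm$. Since $\rv(2)$ has infinite order, there is a section with $s(2\xi)=2s(\xi)u(\xi)$ for all $\xi$. Then $u-1$ is a definable bijection from the lift of $[\RV^\times]$ to the lift of $\bB$. These classes have different degrees, so no first-order integral can be inverse to $\fL$. The map $u$ is constructible, but its inverse is not.
\end{example}

Second, in mixed characteristic there may be no section which leaves the auxiliary sorts unchanged.

\begin{example}\label{ex_p}
In $\ACVF(0,p)$, let $P_1\subset\RV_p$ and $P_2\subset\RV_{p^2}$ be the images of $1+\fm$. For any section $s_p$, the map
\[\rv_{p^2}(x)\mapsto\Bigl(\rv_p(x),\ \rv_p\Bigl(1+\frac{x-s_p(\rv_p x)}{p}\Bigr)\Bigr)\]
is a bijection $P_2\to P_1\times P_1$. Its inverse sends $(\xi,\rv_p(z))$ to $\rv_{p^2}(s_p(\xi)+p(z-1))$, so it is a universal isomorphism. There is no $\cL$-definable bijection, even with parameters. Indeed, one would map a subset of $\VF$ definably onto a product of two infinite sets, contradicting the dp-minimality of $\ACVF$ \cite{DGL}.

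By Remark \ref{rmk_Isp}(2), $[P_2]\neq[P_1]^2$ in $\bV$. Hence the statement of Theorem \ref{thmB} fails in $\ACVF(0,p)$ for every choice of sections of the $\rv_N$. The example also shows that the factor $\bB^m$ cannot be dropped from Theorem \ref{thm_univ}, and that Theorem \ref{thmC}(1) fails for $n=0$ when auxiliary coordinates are allowed.
\end{example}

We have not settled the corresponding problem in residue characteristic zero. By Propositions \ref{prop_crit} and \ref{prop_coh}, a coherent section would be enough.

\begin{question}
Does every 1-h-minimal theory of residue characteristic zero have a model with a section for which the conclusion of Theorem \ref{thmB} holds?
\end{question}

\end{document}
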